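# A short proof of the sharp rate of approximation by multivariate ridge functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geuchen, Salanevich, Schavemaker and Voigtlaender proved that sums of $n$ ridge functions of $\ell$ variables approximate Sobolev functions of smoothness $r$ on the ball in $\mathbb R^d$ at the sharp rate $n^{-r/(d-\ell)}$. We give a short proof of their theorem at full strength, including the lower bound for $W^{r,\infty}$ in $L^1$. The lower bound comes from one linear dependence among high powers of polynomials. It needs neither sign-pattern estimates nor bounds for orthogonal expansions on the ball.

## 1. Introduction

Fix integers $1\le \ell<d$ and $r\ge1$, and let $B$ be the open unit ball of $\mathbb R^d$. Norms and the pairing $\langle f,g\rangle=\int_B fg$ are taken over $B$ unless stated otherwise. The norm $\|f\|_{W^{r,p}}$ is the $p$-norm of the finite sequence $(\|\partial^\alpha f\|_p)_{|\alpha|\le r}$.

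A *ridge function* is a function $x\mapsto\varrho(Ax)$, where $A\in\mathbb R^{\ell\times d}$ and $\varrho:\mathbb R^\ell\to\mathbb R$ are arbitrary. Let $\mathcal R_n$ be the set of sums of $n$ ridge functions, each integrable on $B$.

**Theorem 1** ([3, Theorems 1.1 and 1.2]). *Let $p,q\in[1,\infty]$. There are constants $c,C>0$, depending only on $d,\ell,r,p,q$, such that the following hold for every $n\ge1$.*

*(a) There is $f$ with $\|f\|_{W^{r,p}}\le1$ such that*
$$\|f-R\|_q\ge c\,n^{-r/(d-\ell)}\qquad\text{for all }R\in\mathcal R_n .$$

*(b) If $q\le p$, there are matrices $A_1,\dots,A_n\in\mathbb R^{\ell\times d}$ such that, for every $f$ with $\|f\|_{W^{r,p}}\le 1$, there are polynomials $\varrho_1,\dots,\varrho_n$ on $\mathbb R^\ell$ with*
$$\Big\|f-\sum_{k=1}^n\varrho_k\circ A_k\Big\|_q\le C\,n^{-r/(d-\ell)} .$$

### Previous proofs

For $\ell=1$, the rate was found by Maiorov [6] for $p=q=2$. Gordon, Maiorov, Meyer and Reisner [4] extended it to $2\le q\le p\le\infty$. Konovalov, Leviatan and Maiorov [5] gave another route in $L^2$, through radial functions. Maiorov [7] treated $1\le q\le p\le\infty$.

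Geuchen, Salanevich, Schavemaker and Voigtlaender [3] found and repaired a gap in [7], and proved Theorem 1 for all $\ell$. Theirs is the only earlier proof of the full theorem that I know. The hard part is (a), and its proof in [3] has four main components.

1. Quasi-projections onto polynomials are shown to be uniformly bounded in $L^1(B)$. This rests on a cited theorem on Cesàro summability of orthogonal expansions on the ball [2, Theorem 11.4.1].
2. The pairing of a ridge function with a polynomial is split into factors depending on the profile and on the matrix. The computation uses hyperspherical coordinates and trigonometric expansions.
3. The sign vectors of all translates of projected ridge sums on a grid are counted. This rests on a cited sign-pattern estimate of Warren type [6, Lemma 3].
4. A sign vector far from all of these is turned into a sum of bumps, which is compared with a polynomial by Jackson's theorem.

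### What is new

The theorem is that of [3]. The contribution here is a proof of (a) in which components 1 and 3 disappear, together with the two external results on which they rest.

They are replaced by Lemma 3, which is proved by counting monomials. That lemma concerns only pairings $\langle R,P\rangle$ with polynomials. The $L^1$ norm therefore enters through the trivial bound $|\langle g,P\rangle|\le\|g\|_1\|P\|_\infty$, and no projection has to be estimated. Component 2 shrinks to a scaling identity (Lemma 2). It covers all integrable ridge functions and matrices of every rank at once.

For (b), we keep the reduction to polynomials used in [3]. Lagrange interpolation replaces the spanning results cited there and gives explicit matrices.

Several ideas are borrowed. Separating profile from matrix is due to Maiorov [6, Theorem 3], and to [3, Lemma 3.5] for general $\ell$. Signed sums of bumps are standard and appear in [3, 7]. Taking high powers and then looking at the largest coefficient of a linear relation adapts the rank method for perturbed identity matrices described by Alon [1]. In a similar spirit, Rónyai, Babai and Ganapathy [8] counted zero patterns of polynomials by linear algebra.

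### Tools

Let $\mathcal P_s$ denote the real polynomials on $\mathbb R^d$ of total degree **less than** $s$. We use two textbook inequalities, both also used in [3].

*Jackson's inequality.* For $1\le p\le\infty$, $f\in W^{r,p}(B)$ and every integer $s\ge1$, there is $P\in\mathcal P_s$ with
$$\|f-P\|_p\le C(d,r,p)\,s^{-r}\|f\|_{W^{r,p}}. \tag{J}$$
A standard proof is recalled in the appendix.

*Hoeffding's inequality.* If $S$ is a sum of $N$ independent uniform signs and $u>0$, then
$$\Pr(|S|>u)\le2e^{-u^2/(2N)}. \tag{H}$$
This follows from Markov's inequality and $\cosh v\le e^{v^2/2}$.

## 2. The lower bound

Write points of $\mathbb R^d$ as $(y,z)\in\mathbb R^\ell\times\mathbb R^{d-\ell}$. In the next two lemmas, $\alpha$ ranges over the multi-indices in $\mathbb N_0^\ell$ with $|\alpha|<s$. There are at most $s^\ell$ of them.

**Lemma 2.** *Let $s\ge1$. To each $P\in\mathcal P_s$ one can assign polynomials $Q_{P,\alpha}$, of degree less than $s$ in the entries of a $d\times d$ matrix, with the following property. For every integrable ridge function $g$ there are a matrix $U$ and numbers $b_\alpha$ such that*
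$$\langle g,P\rangle=\sum_\alpha b_\alpha\,Q_{P,\alpha}(U)\qquad\text{for all }P\in\mathcal P_s.$$

*Proof.* For $|y|<1$, let $(EP)(y)$ be the mean of $P(y,\cdot)$ over the slice $\{z:|z|^2<1-|y|^2\}$. By scaling,
$$E(y^\alpha z^\beta)=c_\beta\,y^\alpha(1-|y|^2)^{|\beta|/2},$$
where $c_\beta$ is the mean of $z^\beta$ over the unit ball of $\mathbb R^{d-\ell}$. By symmetry, $c_\beta=0$ when $|\beta|$ is odd. Hence $E$ maps $\mathcal P_s$ linearly into the polynomials in $y$ of degree less than $s$.

For an arbitrary $d\times d$ matrix $U$, the coefficients of $P\circ U$ are polynomials of degree less than $s$ in the entries of $U$. We can therefore define $Q_{P,\alpha}$ by
$$E(P\circ U)(y)=\sum_\alpha Q_{P,\alpha}(U)\,y^\alpha .$$

Now let $g=\varrho\circ A$. Since $\dim\ker A\ge d-\ell$, there is an orthogonal $U$ whose last $d-\ell$ columns lie in $\ker A$. Then $g\circ U$ is integrable on $B$ and depends only on $y$. Rotation invariance and Fubini's theorem give
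$$\langle g,P\rangle=\langle g\circ U,\,P\circ U\rangle=\langle g\circ U,\,E(P\circ U)\rangle .$$
Take $b_\alpha=\langle g\circ U,y^\alpha\rangle$. ∎

The next lemma is the key step. It says that a long enough list of polynomials has a member that no ridge sum can single out.

**Lemma 3.** *Let $n,s,t$ be positive integers with*
$$t\ge 8n\big(s^\ell+d^2\log(st)\big). \tag{1}$$
*For any $P_1,\dots,P_{2^t}\in\mathcal P_s$ there is an index $i$ such that*
$$|\langle R,P_i\rangle|\le2\max_{j\ne i}|\langle R,P_j\rangle|\qquad\text{for all }R\in\mathcal R_n. \tag{2}$$

*Proof.* Consider the polynomials
$$F_j=\sum_{k=1}^n\sum_\alpha b_{k,\alpha}\,Q_{P_j,\alpha}(U_k),\qquad 1\le j\le 2^t.$$
Their variables are the $K\le ns^\ell$ numbers $b_{k,\alpha}$ and the $nd^2$ entries of $U_1,\dots,U_n$. By Lemma 2, for each $R\in\mathcal R_n$ there is a point at which $F_j=\langle R,P_j\rangle$ for all $j$ simultaneously.

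The power $F_j^t$ has total degree at most $t$ in the $b_{k,\alpha}$, and degree less than $st$ in each matrix entry. The number of monomials obeying these bounds is
$$D=\binom{t+K}{K}(st)^{nd^2}.$$
The binomial theorem gives $\binom{t+K}{K}(2/3)^t(1/3)^K\le1$. Using (1), $\log 3<2$ and $e^{1/4}<4/3$, we obtain
$$D\le(3/2)^t\,3^{ns^\ell}(st)^{nd^2}\le(3/2)^t\,e^{t/4}<2^t .$$

So there is a nontrivial linear relation $\sum_j\lambda_jF_j^t=0$. In particular,
$$\sum_{j=1}^{2^t}\lambda_j\langle R,P_j\rangle^t=0\qquad\text{for all }R\in\mathcal R_n .$$
Choose $i$ with $|\lambda_i|$ maximal. This choice does not depend on $R$, and
$$|\langle R,P_i\rangle|^t\le\sum_{j\ne i}|\langle R,P_j\rangle|^t\le2^t\max_{j\ne i}|\langle R,P_j\rangle|^t .$$
Taking $t$-th roots gives (2). ∎

We apply the lemma to polynomials $P_j$ that are close to nearly orthonormal functions $f_j$. A good approximant of $f_i$ would then single out $P_i$.

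**Proof of Theorem 1(a).** Let $m$ be a positive multiple of $8$, to be fixed in Step 2. Put $N=m^d$ and $t=N/64$. Since $d\ge2$, the number $t$ is an integer.

*Step 1: nearly orthonormal functions.* Draw $2^t$ independent uniform vectors $\varepsilon^j\in\{\pm1\}^N$. By (H), a given pair $i\neq j$ has $|\varepsilon^i\cdot\varepsilon^j|>N/4$ with probability at most $2e^{-N/32}=2e^{-2t}$. There are fewer than $4^t/2$ pairs, and $4^te^{-2t}<1$. So we can fix the vectors with $|\varepsilon^i\cdot\varepsilon^j|\le N/4$ for all $i\ne j$.

Let $h=d^{-1/2}$. The cube $(0,h)^d$ lies in $B$ and has volume at most $1$. Fix a smooth function $\varphi$, depending only on $d$, with compact support in this cube and $\int\varphi^2=1$. Index the $N$ coordinates by $\nu\in\{0,\dots,m-1\}^d$, and put
$$f_j(x)=\sum_\nu\varepsilon^j_\nu\,\varphi(mx-h\nu).$$
The summands have disjoint supports in $(0,h)^d$, so $\langle f_i,f_j\rangle=\varepsilon^i\cdot\varepsilon^j/N$. Thus
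$$\langle f_i,f_i\rangle=1,\qquad|\langle f_i,f_j\rangle|\le\tfrac14\quad(i\ne j). \tag{3}$$
For the same reason,
$$\|f_j\|_1=\|\varphi\|_1\le1,\qquad\|f_j\|_\infty=\|\varphi\|_\infty,\qquad\|f_j\|_{W^{k,p}}\le C_k\,m^k. \tag{4}$$
The last bound holds for all $k\ge1$ and all $p\in[1,\infty]$, with $C_k$ depending only on $d$ and $k$.

*Step 2: polynomials, and the choice of $m$.* Apply (J) in $W^{1,\infty}$. By (4), there is a positive integer $L=L(d)$ such that, for $s=Lm$, we can choose $P_j\in\mathcal P_s$ with
$$\|f_j-P_j\|_\infty\le\tfrac1{12},\qquad\text{and hence}\qquad\|P_j\|_\infty\le H:=\|\varphi\|_\infty+1. \tag{5}$$

Since $\log(st)\le\log L+(d+1)\log m$ and $\ell\ge1$, the right side of (1) is at most $C'nm^\ell$, where $C'=C'(d,\ell)$. The left side is $m^d/64$. Let $m$ be the least positive multiple of $8$ with $m^{d-\ell}\ge64C'n$. Then (1) holds, and
$$m\le C''(d,\ell)\,n^{1/(d-\ell)}. \tag{6}$$

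*Step 3: conclusion.* Let $i$ be the index given by Lemma 3. Take any $R\in\mathcal R_n$ and put $\eta=H\|f_i-R\|_1+\frac1{12}$. By (4) and (5), for every $j$,
$$|\langle R,P_j\rangle-\langle f_i,f_j\rangle|\le|\langle R-f_i,P_j\rangle|+|\langle f_i,P_j-f_j\rangle|\le\eta .$$
Now (2) and (3) give $1-\eta\le2(\frac14+\eta)$, that is, $\eta\ge\frac16$. Hence
$$\|f_i-R\|_1\ge\frac1{12H}\qquad\text{for all }R\in\mathcal R_n .$$

Put $f=f_i/(C_rm^r)$, so that $\|f\|_{W^{r,p}}\le1$. The set $\mathcal R_n$ is closed under scalar multiplication. By Hölder's inequality and (6), every $R\in\mathcal R_n$ therefore satisfies
$$\|f-R\|_q\ge|B|^{1/q-1}\|f-R\|_1\ge\frac{|B|^{1/q-1}}{12HC_r\,m^r}\ge c\,n^{-r/(d-\ell)}. \qquad∎$$

## 3. The upper bound

**Proof of Theorem 1(b).** Let $s=\lfloor n^{1/(d-\ell)}\rfloor$, so that $s\ge\frac12n^{1/(d-\ell)}$. For $a\in\mathbb R^{d-\ell}$, define $A_a\in\mathbb R^{\ell\times d}$ by
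$$A_a(y,z)=(y_1+a\cdot z,\;y_2,\dots,y_\ell).$$
We use the at most $n$ matrices with $a\in\Gamma=\{1,\dots,s\}^{d-\ell}$, and add zero terms if necessary.

Let $y^\alpha z^\beta$ be a monomial of degree less than $s$, and consider
$$(y_1+a\cdot z)^{\alpha_1+|\beta|}\,y_2^{\alpha_2}\cdots y_\ell^{\alpha_\ell}. \tag{7}$$
For fixed $a$, this is a polynomial in $A_a(y,z)$. As a polynomial in $a$, it has degree less than $s$, and its coefficient of $a^\beta$ is a positive multiple of $y^\alpha z^\beta$. By Lagrange interpolation in each coordinate of $a$, that coefficient is a linear combination of the values of (7) at $a\in\Gamma$, with weights independent of $(y,z)$.

Hence every $P\in\mathcal P_s$ has the form $\sum_{a\in\Gamma}\varrho_a\circ A_a$ with polynomials $\varrho_a$. Choose $P$ by (J). Since $q\le p$,
$$\|f-P\|_q\le|B|^{1/q-1/p}\|f-P\|_p\le C\,n^{-r/(d-\ell)}. \qquad∎$$

This completes the proof of Theorem 1.

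## 4. The consequences for networks

For completeness, we also recover the two applications in [3, Theorems 1.3 and 1.4]. As above, the lower bounds hold for all $p,q$, and the upper bounds for $q\le p$.

**Generalized translation networks** are sums $\sum_{k=1}^nc_k\tau(A_kx+b_k)$ with $\tau:\mathbb R^\ell\to\mathbb R$. Each term is a ridge function. It is integrable on $B$ if $\tau$ is Borel and locally bounded. By Fubini's theorem, it is also integrable if $\tau\in L^1_{\rm loc}$ and $\operatorname{rank}A_k\in\{0,\ell\}$. In both cases Theorem 1(a) applies, with $f$ independent of $\tau$.

For the upper bound we use the activation function of [3]. Enumerate the polynomials on $\mathbb R^\ell$ with rational coefficients as $u_1,u_2,\dots$. Using cutoffs with disjoint supports, choose a smooth $\tau$ with
$$\tau(y+3je_1)=u_j(y)\qquad(|y|\le1,\ j\ge1).$$
Rescale the matrices in Theorem 1(b) to have operator norm at most $1$, and adjust the $\varrho_k$ accordingly. Each $\varrho_k(A_kx)$ is then a uniform limit on $B$ of single neurons $\tau(A_kx+3je_1)$. So this $\tau$, which depends only on $\ell$, attains the rate $n^{-r/(d-\ell)}$ with matrices independent of $f$.

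**Complex-valued networks** on the unit ball of $\mathbb C^d$, $d\ge2$, are sums $\sum_{k=1}^nc_k\phi(a_k^Tx+b_k)$ with complex parameters and $\phi:\mathbb C\to\mathbb C$. The map $x\mapsto a_k^Tx$ has real rank $0$ or $2$. So if $\phi\in L^1_{\rm loc}$, the real part of each term is an integrable ridge function on $\mathbb R^{2d}$ with $\ell=2$. Theorem 1(a) gives the lower bound $c\,n^{-r/(2d-2)}$.

For the upper bound, let $s=\lfloor n^{1/(2d-2)}\rfloor$ and write $x=(w,z)\in\mathbb C\times\mathbb C^{d-1}$. A monomial $w^j\bar w^kz^\beta\bar z^\gamma$ of degree less than $s$ is, up to a positive factor, the coefficient of $a^\beta\bar a^\gamma$ in
$$(w+a^Tz)^{j+|\beta|}\,\big(\overline{w+a^Tz}\big)^{k+|\gamma|}.$$
This expression has degree less than $s$ in the $2d-2$ real coordinates of $a$. Interpolate on a grid of $s^{2d-2}\le n$ values of $a$, as in Section 3. Every complex-valued polynomial of degree less than $s$ on $\mathbb R^{2d}$ is then a sum $\sum_a\varrho_a(w+a^Tz)$ over this grid, where each $\varrho_a(\zeta)$ is a polynomial in $\zeta$ and $\bar\zeta$.

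Apply (J) to the real and imaginary parts of $f$. Construct a smooth $\phi$ in the same way as $\tau$, from the polynomials in $\zeta,\bar\zeta$ with coefficients in $\mathbb Q+\mathrm i\mathbb Q$. This $\phi$ attains the rate $n^{-r/(2d-2)}$, with weights $a_k$ independent of $f$.

## Appendix: a standard proof of (J)

The Sobolev extension theorem [9, Chapter VI, Theorem 5] gives a bounded extension operator $W^{r,p}(B)\to W^{r,p}(\mathbb R^d)$ for $1\le p\le\infty$. Multiplying by a cutoff, we obtain an extension $F$ of $f$, supported in $[-2,2]^d$, with $\|F\|_{W^{r,p}(\mathbb R^d)}\le C\|f\|_{W^{r,p}}$. For the functions $f_j$ in Section 2, extension by zero suffices.

Let $\Phi(\theta)=(3\cos\theta_1,\dots,3\cos\theta_d)$ on the torus $\mathbb T^d$, and put $G=F\circ\Phi$. The map $\Phi$ is smooth and at most $2^d$-to-one. Its Jacobian is bounded away from zero on $\Phi^{-1}([-2,2]^d)$. Hence $\|G\|_{W^{r,p}(\mathbb T^d)}\le C\|f\|_{W^{r,p}}$.

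Choose a Schwartz function $\kappa$ whose Fourier transform is real, even in each variable, equal to $1$ near $0$, and zero when $\sum_i|\xi_i|\ge1$. Then $\kappa$ is real, $\int\kappa=1$, and all its moments of positive order vanish. Put
$$T(\theta)=\int_{\mathbb R^d}G(\theta-v/s)\,\kappa(v)\,dv .$$
Then $\widehat T(k)=\widehat G(k)\widehat\kappa(k/s)$, and $T$ is even in each variable. So $T$ is a linear combination of products $\prod_i\cos k_i\theta_i$ with $k_i\ge0$ and $\sum_i k_i<s$. Since $\cos k_i\theta_i$ is a polynomial of degree $k_i$ in $\cos\theta_i$, we have $T=P\circ\Phi$ for some $P\in\mathcal P_s$.

Expand $G(\theta-v/s)$ to order $r-1$ by Taylor's formula with integral remainder. The terms of orders $1,\dots,r-1$ integrate to zero against $\kappa$. Minkowski's inequality then gives
$$\|G-T\|_{L^p(\mathbb T^d)}\le Cs^{-r}\|G\|_{W^{r,p}(\mathbb T^d)}\int|v|^r|\kappa(v)|\,dv .$$
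Finally, $\Phi$ maps $(0,\pi)^d$ diffeomorphically onto $(-3,3)^d\supset B$, with Jacobian at most $3^d$ in absolute value. Therefore $\|f-P\|_p\le3^{d/p}\|G-T\|_{L^p(\mathbb T^d)}$, which proves (J). ∎
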